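\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title[Composition factors of twisted Jacquet modules]{Composition factors of twisted Jacquet modules of irreducible representations of $GL_{2n}(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

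\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $\pi=Z(\fm)$ an irreducible representation of $GL_{2n}(F)$. Let $a_1\ge a_2\ge\cdots$ be the lengths of the segments of $\fm$, each repeated according to its cuspidal degree. The twisted Jacquet module $\pi_{N,\psi}$ along the parabolic subgroup of type $(n,n)$ is known to be non-zero exactly when $a_1\le n$. We study its structure as a representation of $GL_n(F)$. If $a_1+a_2\le n$, then, outside five explicit families, every irreducible representation with the central character of $\pi$ is a composition factor, and every supercuspidal one is a quotient with infinite multiplicity. If $a_1+a_2<n$, every generic one is a quotient with infinite multiplicity. If $a_1+a_2>n\ge a_2+a_3$, then, with corresponding exceptions, the composition factors are exactly those of the products $Z(\Lambda^2\fm)\times\sigma'$ with this central character, where $\Lambda^2\fm$ is a truncated exterior square of $\fm$.
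\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

\subsubsection{}
Let $F$ be a finite extension of $\mathbb Q_p$ and write $G_n=GL_n(F)$. Fix a non-trivial additive character $\psi_0$ of $F$. The unipotent radical $N$ of the parabolic subgroup of $G_{2n}$ of type $(n,n)$ carries the character
\[
\psi\begin{pmatrix}I_n&x\\0&I_n\end{pmatrix}=\psi_0(\tr x).
\]
For a smooth complex representation $\pi$ of $G_{2n}$, the space $\pi_{N,\psi}$ of $(N,\psi)$-coinvariants is a representation of the diagonally embedded $G_n$. Its invariant linear forms are the Shalika functionals of $\pi$. There are two basic questions: when is $\pi_{N,\psi}$ non-zero, and which representations of $G_n$ occur in it?

\subsubsection{}
D.~Prasad studied the second question for cuspidal representations over finite fields \cite{Pr00} and for $GL_4$ over $p$-adic fields \cite{Pr01}. Harshitha and Venketasubramanian \cite{HV} found a filtration of $\pi_{N,\psi}$ for every $n$ when $\pi$ is induced from a maximal parabolic subgroup, and computed the module for several irreducible subquotients. They also recorded a conjecture of Prasad which would answer the first question through the poles of the adjoint $L$-function.

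\subsubsection{}
The first question is now settled. Deng \cite{De1} disproved one direction of the conjecture. He also deduced from work of Gomez, Gourevitch and Sahi \cite{GGS} that $\pi_{N,\psi}$ vanishes precisely when a Zelevinsky segment of $\pi$ is longer than $n$. Non-vanishing theorems for other groups and other unipotent subgroups are in \cite{De2,LP}. This article is about the second question. The filtration of \cite{HV} does not apply to a supercuspidal $\pi$, and it does not say how the module is shared among the constituents of a reducible induced representation. We work with irreducible $\pi$ directly.

\subsection{Summary of main results}

\subsubsection{}
Put $\nu=|\det|$. For an irreducible supercuspidal representation $\rho$ of $G_d$, not necessarily unitary, we call $d$ the degree of $\rho$ and write $\langle\rho,\ell\rangle$ for the segment $[\rho\nu^{-(\ell-1)/2},\rho\nu^{(\ell-1)/2}]$. Every irreducible representation is $\pi=Z(\fm)$ for a unique multisegment $\fm=\sum_i\langle\rho_i,\ell_i\rangle$ \cite{Ze}. The \emph{type} of $\pi$ is the partition $a(\pi)=(a_1\ge a_2\ge\cdots)$ obtained by listing each $\ell_i$ exactly $\deg\rho_i$ times. Generic representations are those of type $(1,\dots,1)$. We write $\omega_\pi$ for the central character. A composition factor means an irreducible subquotient.

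\subsubsection{}
We call the following partitions \emph{exceptional}; exponents denote repetition and $m\ge2$:
\begin{equation}\label{list}
(m-1,1^{m+1}),\qquad (m^4),\qquad (m^3,m-1,1),\qquad (m+1,m^3,1),\qquad (4,2^4).
\end{equation}
In each of them $a_1+a_2$ is half of the total. A partition $a$ of $2n$ is \emph{good} if $a_1+a_2\le n$ and $a$ is not exceptional.

\begin{theorem}\label{thmA}
Let $\pi$ be an irreducible representation of $G_{2n}$ whose type $a$ is good, and let $\sigma$ be an irreducible representation of $G_n$ with $\omega_\sigma=\omega_\pi$.
\begin{enumerate}
\item $\sigma$ is a composition factor of $\pi_{N,\psi}$.
\item If $\sigma$ is supercuspidal, then $\dim\Hom_{G_n}(\pi_{N,\psi},\sigma)=\infty$.
\item If $a_1+a_2<n$ and $\sigma$ is generic, then $\dim\Hom_{G_n}(\pi_{N,\psi},\sigma)=\infty$.
\end{enumerate}
\end{theorem}

All three parts apply to every generic $\pi$ once $n\ge3$.

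\subsubsection{}
When $a_1+a_2>n$, the long segments of $\pi$ leave a trace on every composition factor. Assume that
\begin{equation}\label{range}
a_1\le n<a_1+a_2,\qquad a_2+a_3\le n,
\end{equation}
and number the segments so that $\ell_1=a_1$. Then $\rho_1$ has degree $1$ or $2$. Define
\[
\Lambda^2\fm=
\begin{cases}
\displaystyle\sum_{j\ge2,\ \ell_1+\ell_j>n}\big\langle(\rho_1\circ\det)\otimes\rho_j,\ \ell_1+\ell_j-n\big\rangle&\text{if }\deg\rho_1=1,\\[2mm]
\langle\omega_{\rho_1},\,2\ell_1-n\rangle&\text{if }\deg\rho_1=2.
\end{cases}
\]
In terms of the parameters $\phi_i$ of the $\rho_i$, we keep those summands of $\Lambda^2(\bigoplus\phi_i)$ for which the two lengths add up to more than $n$. Put
\[
c=n-a_1,\qquad s=\sum_{j\ge2}\max(a_j-c,0),\qquad a^\circ=(a_1-s,\ \min(a_2,c),\ \min(a_3,c),\dots).
\]
Then $Z(\Lambda^2\fm)$ is a representation of $G_s$, and $a^\circ$ is a partition of $2(n-s)$ (Lemma \ref{core}). We call $a^\circ$ the \emph{core} of $a$.

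\begin{theorem}\label{thmB}
Let $\pi=Z(\fm)$ be an irreducible representation of $G_{2n}$ whose type satisfies \eqref{range}.
\begin{enumerate}
\item Every composition factor of $\pi_{N,\psi}$ has central character $\omega_\pi$ and is a subquotient of $Z(\Lambda^2\fm)\times\sigma'$ for some irreducible representation $\sigma'$ of $G_{n-s}$.
\item If the core is not exceptional, then every irreducible representation of $G_n$ with these two properties is a composition factor of $\pi_{N,\psi}$.
\end{enumerate}
\end{theorem}

No assumption is made on how the segments are linked. The case $a_1=n$, $\deg\rho_1=1$ is \cite[Corollary 2.7]{De1}. Since $0<s<n$ when $a_1<n$ in \eqref{range}, the two theorems have the following consequence.

\begin{corollary}
Suppose that the type of $\pi$ is not exceptional, that $a_1<n$ and that $a_2+a_3\le n$. Then $\pi_{N,\psi}$ has a supercuspidal composition factor if and only if $a_1+a_2\le n$.
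\end{corollary}

\subsection{Outline of the article}

\subsubsection{}
Section \ref{prelim} states the results that we quote and proves two lemmas. Section \ref{pairs} constructs certain pairs of matrices, and this is where the list \eqref{list} arises. Theorem \ref{thmA} is proved in Section \ref{short} and Theorem \ref{thmB} in Section \ref{long}. Section \ref{special} gives examples and describes the two cases that we do not settle, namely exceptional types or cores, and $a_2+a_3>n$.

\subsection{A few remarks}

\subsubsection{}
To a pair $(A,B)$ of $n\times n$ matrices we attach the companion matrix of $z^2-zA-B$. If it lies in the wave-front orbit of $\pi$, it gives a character of a congruence subgroup which occurs in $\pi$. If moreover only scalars commute with $A$ and $B$, the corresponding vector generates a compactly induced, hence projective, submodule of $\pi_{N,\psi}$. The use of such characters goes back to Howe \cite{Ho} and M\oe glin and Waldspurger \cite{MW}; see also \cite{De2}. Localizing a vector at a point where the subgroup acts freely is an idea that we take from Nelson and Venkatesh \cite{NV}. The main task here is to produce pairs with $A$ regular nilpotent, which is what allows one to reach every $\sigma$.

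\subsubsection{}
To each partition in \eqref{list} attach the triple $(a_1,a_2)$, $(a_3,a_4,\dots)$, $(1^n)$. Apart from $(m^4)$, one obtains the hypergeometric, even, odd and extra cases in Simpson's list of rigid local systems \cite{Si}. A related link between tensor products for finite general linear groups and quiver varieties is developed in \cite{Le}. We use neither result.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Notations}

\subsubsection{}
Let $\fo$, $\fp=\varpi\fo$ and $\kappa$ be the ring of integers, its maximal ideal and the residue field. Conjugation by $\diag(tI_n,I_n)$ shows that the $G_n$-module $\pi_{N,\psi}$ does not depend on $\psi_0$. We assume that $\psi_0$ is trivial on $\fo$ but not on $\fp^{-1}$. We write $\cM_d$ for $d\times d$ matrices, and $P_{d_1,\dots,d_k}$, $N_{d_1,\dots,d_k}$ for a standard parabolic subgroup and its unipotent radical. The symbol $\ind$ denotes unnormalized compact induction, $\times$ normalized parabolic induction, and $\tilde\pi$ the contragredient. Partitions are ordered by dominance, and $a^t$ is the transpose of $a$. We put $\lambda(\pi)=a(\pi)^t$.

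\subsubsection{}\label{lines}
The line of a supercuspidal $\rho$ is $\{\rho\nu^j:j\in\mathbb Z\}$. We call two representations \emph{disjoint} if their supercuspidal supports meet no common line. A product of disjoint irreducible representations is irreducible, and every irreducible representation is uniquely a product of factors supported on single lines \cite[\S8]{Ze}. Consequently, composition factors of products and of Jacquet modules can be computed one line at a time.

\subsection{Degenerate Whittaker models and congruence subgroups}

\subsubsection{}
Let $U$ be the upper unitriangular subgroup of $G_d$. For a composition $\mu$ of $d$, let $\theta_\mu(u)=\psi_0(\sum u_{i,i+1})$, the sum being over those $i$ which are not partial sums of $\mu$. For $m\ge1$ put $K_m=1+\varpi^m\cM_d(\fo)$.

\begin{theorem}\label{known}
Let $\pi$ be an irreducible representation of $G_d$ and $\lambda=\lambda(\pi)$.
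\begin{enumerate}
\item If $\pi_{U,\theta_\mu}\ne0$, then the decreasing rearrangement of $\mu$ is $\le\lambda$. If $\mu$ is any rearrangement of $\lambda$, then $\pi_{U,\theta_\mu}\ne0$.
\item There are integers $c_\mu$, with $c_\lambda\ne0$, such that $\pi=\sum_{\mu\le\lambda}c_\mu\,C^\infty(P_{\mu^t}\backslash G_d)$ as virtual representations of $K_m$ for all large $m$.
\item If $d=2n$, then $\pi_{N,\psi}\ne0$ if and only if $a_1\le n$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[I.11, I.16, II.2]{MW}, with \cite{Va} for $p=2$. Part (2) is Howe's expansion \cite{Ho} combined with the same results; see \cite{HeV} for this form. Part (3) follows from \cite[Theorem E]{GGS}; see \cite[Theorem 1.4]{De1}.

\subsubsection{}
For $\Xi\in\cM_d(\fo)$, the formula $\chi_\Xi(1+x)=\psi_0(\varpi^{-2m}\tr(\Xi x))$ defines a character of $K_m$.

\begin{lemma}\label{eigen}
If $\Xi\in\cM_d(\fo)$ is nilpotent of Jordan type $\lambda(\pi)$, then $\chi_\Xi$ occurs in $\pi|_{K_m}$ for all large $m$.
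\end{lemma}

\begin{proof}
Let $\mathfrak n_\mu$ be the Lie algebra of $N_{\mu^t}$. By the Iwasawa decomposition, $\chi_\Xi$ occurs in $C^\infty(P_{\mu^t}\backslash G_d)$ if and only if $g\Xi g^{-1}\in\mathfrak n_\mu+\varpi^m\cM_d(\fo)$ for some $g\in GL_d(\fo)$. For $\mu=\lambda(\pi)$ this holds for all $m$. For $\mu<\lambda(\pi)$ it fails for large $m$ by compactness, because the elements of $\mathfrak n_\mu$ have Jordan type $\le\mu$. Now use Theorem \ref{known}(2).
\end{proof}

\subsection{The filtration for induced representations}

\subsubsection{}
Let $\rho$ be a smooth representation of $G_{2k+u}$. Write $Y_k(\rho)$ for its coinvariants under $N_{k,k+u}$ with respect to $\psi_0$ of the trace of the first $k\times k$ block. Similarly, for a representation $\rho$ of $G_{u+2v}$, write $Y'_v(\rho)$ for its coinvariants under $N_{u+v,v}$ with respect to $\psi_0$ of the trace of the last $v\times v$ block. An element $q$ of $P_{k,u}$ with first diagonal block $g$ acts on $Y_k(\rho)$ through $\diag(g,q)$. An element $q$ of $P_{u,v}$ with last diagonal block $g$ acts on $Y'_v(\rho)$ through $\diag(q,g)$. With the modular characters written out, \cite[Theorem 1.2]{HV} reads as follows.

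\begin{theorem}\label{HV}
Let $\tau_1,\tau_2$ be smooth representations of $G_r$ and $G_{2n-r}$, where $0<r<2n$. Then $(\tau_1\times\tau_2)_{N,\psi}$ has a filtration with quotients $\ind_{P_{k,u,v}}^{G_n}T_k$, where $\max(0,r-n)\le k\le r/2$, $u=r-2k$, $v=n-r+k$, and
\[
T_k\begin{pmatrix}g_1&x&*\\0&g_2&y\\0&0&g_3\end{pmatrix}
=\nu(g_1)^v\nu(g_3)^{-k}\;
Y_k(\tau_1)\begin{pmatrix}g_1&x\\0&g_2\end{pmatrix}\otimes Y'_v(\tau_2)\begin{pmatrix}g_2&y\\0&g_3\end{pmatrix}.
\]
\end{theorem}

\subsection{Subquotients of non-admissible representations}

\subsubsection{}
We use the following facts from \cite{BD}. If $Y$ is finitely generated, then $Y^K$ is a finitely generated module over the Bernstein center for every compact open subgroup $K$, and the center acts through a Noetherian quotient. The center of a group maps to that of a Levi subgroup by a finite morphism, compatibly with induction and Jacquet functors.

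\begin{lemma}\label{subq}
Let $Y$ be a smooth representation and $\Pi$ an irreducible one.
\begin{enumerate}
\item Let $\mathcal F$ be a Jacquet functor or the functor $\Pi\times-$. Every composition factor of $\mathcal F(Y)$ is a subquotient of $\mathcal F(\sigma')$ for some composition factor $\sigma'$ of $Y$.
\item Suppose that $Y$ has countable dimension. Let $\tau_1,\dots,\tau_l$ be irreducible, let $D\subset\C^l$ be a linear subspace, and put $I_z=\Pi\times\tau_1\nu^{z_1}\times\dots\times\tau_l\nu^{z_l}$. If $I_z$ is a composition factor of $Y$ for almost all $z\in D$, then every composition factor of $I_0$ is one of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\mathcal F$ is exact and commutes with directed unions, so we may assume that $Y$ is finitely generated. The Bernstein center of the larger group acts compatibly on $Y$ and $\mathcal F(Y)$, and their spaces of fixed vectors are finitely generated over it. Let $\mathfrak a$ be the maximal ideal killing the given composition factor. By the Artin--Rees lemma, that factor is a subquotient of $\mathcal F(Y)/\mathfrak a^j\mathcal F(Y)=\mathcal F(Y/\mathfrak a^jY)$ for large $j$. The representation $Y/\mathfrak a^jY$ has finite length, and (1) follows.

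(2) As $Y$ is a countable increasing union of finitely generated submodules, one of them, say $Y_0$, has $I_z$ as a subquotient for $z$ in a set which is not of measure zero. Let $\sigma$ be a composition factor of $I_0$ and choose $K$ with $\sigma^K\ne0$. Let $\mathcal H$ be the Hecke algebra of level $K$ and $\mathfrak b$ the annihilator of $Y_0^K$ in $\mathcal H$. The action of $\mathcal H$ on $I_z^K$ is holomorphic in $z$. Hence $\mathfrak b$ kills $I_z^K$ for every $z\in D$, and so it kills $\sigma^K$. A finite set of generators of $Y_0^K$ over the center embeds $\mathcal H/\mathfrak b$ in a finite sum of copies of $Y_0^K$. Thus $\sigma^K$ is a subquotient of $Y_0^K$, and $\sigma$ is a subquotient of $Y_0$.
\end{proof}

\section{Pairs of matrices}\label{pairs}

\subsection{The statement}

\subsubsection{}
For $n\times n$ matrices $A,B$ over a field $\kappa$, put
\[
\Xi(A,B)=\begin{pmatrix}0&B\\I_n&A\end{pmatrix},\qquad L(z)=z^2-zA-B.
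\]
The space $\kappa^{2n}$, with $z$ acting by $\Xi(A,B)$, is the cokernel of $L(z)$ on $\kappa[z]^n$. If $\Xi(A,B)$ is nilpotent, we call its Jordan type the \emph{Jordan type of the pair}.

\begin{proposition}\label{brick}
Let $a$ be a good partition of $2n$. Over any field $\kappa$ there is a pair $(A,B)$ such that:
\begin{enumerate}
\item $A$ is regular nilpotent, and $\Xi(A,B)$ is nilpotent of Jordan type $\le a^t$;
\item only scalars commute with both $A$ and $B$;
\item $A^iB$ is not nilpotent for some $i\ge0$;
\item if $a_1+a_2<n$, then $A$ and $B$ generate the algebra $\cM_n(\kappa)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{The case $a_1+a_2<n$}\label{interior}

\subsubsection{}
Here $n\ge3$. Put $b=a_2$, so that $n\ge2b+1$. We have $a\le(n-1-b,b,\dots,b,b')$ with $0\le b'<b$. The transpose of the latter partition is $(\mu_1,\dots,\mu_b,1^{n-1-2b})$, where the $\mu_i$ differ by at most one and have sum $n+2b+1\ge4b+2$. It suffices to realize this Jordan type. The bound on the sum allows us to write the $\mu_i$, in some order, as
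\begin{equation}\label{lengths}
k_1+4,\ k_2+3,\ \dots,\ k_{b-1}+3,\ k_b+4\quad(b\ge2),\qquad\text{or}\qquad k_1+5\quad(b=1),
\end{equation}
with all $k_i\ge1$. Then $\sum k_i=n-b-1$. Define a sequence of length $n$ by
\[
(\beta_1,\dots,\beta_n)=(0^{k_1},-1,0^{k_2},-1,\dots,-1,0^{k_b},1,-1).
\]
With indices taken modulo $n$, let
\[
Ae_i=e_{i+1}\ \ (i\ne n),\qquad Ae_n=0,\qquad Be_i=\beta_ie_{i+2}.
\]

\subsubsection{}
Let $W_i\subset\kappa^{2n}$ be the plane spanned by $x_i=(e_i,0)$ and $y_i=(0,e_{i-1})$. The matrix $\Xi=\Xi(A,B)$ maps $W_{i+1}$ to $W_{i+2}$, and we call this map step $i$. We drop subscripts and put $w=y-x$. Every step sends $x$ to $y$. The steps are of three kinds.
\begin{itemize}
\item A step with $\beta_i=0$ sends $y\mapsto y$ and $w\mapsto0$.
\item A step with $\beta_i=-1$, $i<n$, sends $y\mapsto w$ and $w\mapsto-x$.
\item Steps $n-1$ and $n$ in succession send $y\mapsto x+y\mapsto w$ and $w\mapsto x\mapsto y$.
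\end{itemize}
Start a chain $w,\Xi w,\Xi^2w,\dots$ in the target of each zero step. If the next step is also a zero step, the chain has length one. This happens $\sum(k_i-1)=n-1-2b$ times. Otherwise the chain crosses a gap of one or two non-zero steps, and equals $\pm y$ after each of the $k_i$ zero steps of the following run. It then crosses the next gap, arrives as $\pm w$, and is killed. The lengths of these chains are the numbers \eqref{lengths}. After a zero step the two chains present are spanned by $y$ and $w$, and the other steps are invertible. So the chains form a Jordan basis, and (1) holds.

\subsubsection{}
The proper non-zero $A$-stable subspaces are the $\langle e_j,\dots,e_n\rangle$ with $j\ge2$. None is $B$-stable, since $Be_n=-e_2$ and $Be_{n-1}=e_1$. The same is true over an algebraic closure, so Burnside's theorem gives (4), and hence (2). Finally $A^{n-2}Be_{n-1}=e_{n-1}$, which gives (3).

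\subsection{Gluing}

\subsubsection{}
Let $A_2$ be regular nilpotent of size $\ell\ge1$. The pair $(A_2,0)$ has $L(z)=z(z-A_2)$, so its Jordan type is $(\ell+1,1^{\ell-1})$. If $\ell=3$, the pair $(A_2,-A_2^2)$ has Jordan type $(3,3)$. Indeed, $L(z)(z+A_2)=z^3$ and $\ker\Xi\cong\ker A_2^2$ has dimension two. We call these pairs \emph{tails}.

\begin{lemma}\label{glue}
Let $(A_1,B_1)$ be a pair constructed in Section \ref{interior}, acting on $E_1=\kappa^{n_1}$, and let $(A_2,B_2)$ be a tail acting on $E_2$. There is a pair $(A,B)$ on $E=E_1\oplus E_2$, with $A$ regular nilpotent, whose Jordan type is the union of the two Jordan types and which satisfies (2) and (3) of Proposition \ref{brick}.
\end{lemma}

\begin{proof}
The vectors $e_{n_1}$ and $B_1e_{n_1}=-e_2$ are independent. Choose a linear map $\gamma:E_1\to E_2$ with $\gamma e_{n_1}=0$ and $\gamma B_1e_{n_1}\notin A_2E_2$, and put $\gamma'=\gamma A_1-A_2\gamma$. Define
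\[
A=\begin{pmatrix}A_1&0\\\gamma B_1+\gamma'A_1-B_2\gamma&A_2\end{pmatrix},\qquad
B=\begin{pmatrix}B_1&0\\\gamma'B_1&B_2\end{pmatrix}.
\]
Multiplying out, one finds
\[
L(z)=\begin{pmatrix}1&0\\z\gamma+\gamma'&1\end{pmatrix}\begin{pmatrix}L_1(z)&0\\0&L_2(z)\end{pmatrix}\begin{pmatrix}1&0\\-z\gamma&1\end{pmatrix}.
\]
This gives the Jordan type. The lower left block of $A$ sends $\ker A_1=\kappa e_{n_1}$ to a line outside $A_2E_2$. So $\ker A$ is a line, and $A$ is regular nilpotent. Property (3) is inherited from the quotient $E_1$.

Let $g$ commute with $A$ and $B$. It is a polynomial in $A$, so it preserves $E_2$ and induces a scalar on $E_1$. After subtracting that scalar we have $gE\subset E_2$. Suppose that $g\ne0$. Then $g(AE+BE)=A_2\,gE\ne gE$, so $AE+BE\ne E$. But $AE$ is the hyperplane spanned by $E_2$ and $e_2,\dots,e_{n_1}$, whereas $B_1e_{n_1-1}=e_1$. This contradiction proves (2).
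\end{proof}

\subsection{The case $a_1+a_2=n$}

\subsubsection{}
Write $a^t=(\mu_1,\dots,\mu_b,1^e)$ with $\mu_1\ge\dots\ge\mu_b\ge2$. Then $b=a_2$ and $e=a_1-a_2$, and the condition $a_1+a_2=n$ becomes
\[
e=\sum_{i=1}^b(\mu_i-4).
\]
Suppose that we can remove from $a^t$ the Jordan type of a tail of size $\ell$, leaving a non-empty partition. The removal lowers $n$ by $\ell$ and $a_1+a_2$ by $\ell+1$. So Section \ref{interior} applies to what is left, and Lemma \ref{glue} finishes the proof, because union with a fixed partition preserves dominance. It remains to see that such a removal is possible unless $a$ is exceptional.

\subsubsection{}
If $b=1$, then $a=(n-1,1^{n+1})$. Let $b\ge2$. If $e\ge\mu_b-2$, remove $(\mu_b,1^{\mu_b-2})$. Otherwise $\mu_b\ge3$ and $\sum_{i<b}(\mu_i-4)=e-\mu_b+4\le1$. There are two cases.

If $\mu_b\ge4$, then $a^t$ is $(4^b)$, $(5,4^{b-1},1)$ or $(5,5,1,1)$. Thus $a$ is $(b^4)$, $(b+1,b^3,1)$ or $(4,2^4)$.

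If $\mu_b=3$, then $e=0$ and $\sum_{i<b}(\mu_i-4)=1$. When $\mu_{b-1}=3$, this forces $b\ge3$, and we remove $(3,3)$. When $\mu_{b-1}\ge4$, we have $a^t=(5,4^{b-2},3)$, so $a=(b^3,b-1,1)$.

The partitions left over are those in \eqref{list}. Proposition \ref{brick} is proved.\qed

\section{Structure of twisted Jacquet modules when $a_1+a_2\le n$}\label{short}

\subsection{Projective submodules}

\subsubsection{}
In this section $K_m$ is the congruence subgroup of $G_{2n}$ and $K'_m$ that of $G_n$. We write $\fM=\cM_{2n}(\fo)$. Let $Z$ be the common center of $G_n$ and $G_{2n}$, and let $S=G_n\ltimes N$ be the Shalika subgroup. Fix a regular nilpotent Jordan block $f\in\cM_n(\fo)$. For large $m$ put
\[
\cP_m=\ind_{ZK'_m}^{G_n}(\omega_\pi\chi_f).
\]

\begin{theorem}\label{proj}
Let $a$ be a good partition of $2n$ and $\pi$ an irreducible representation of $G_{2n}$ with $a(\pi)\le a$. Let $k\ge1$. For all large $m$, the module $\pi_{N,\psi}$ contains $\cP_m^{\oplus k}$. If $a_1+a_2<n$, it contains $\cP_m^{\oplus k}$ as a direct summand.
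\end{theorem}

We prove this in four steps. Let $(\bar A,\bar B)$ be a pair over the residue field as in Proposition \ref{brick}, in a basis in which $\bar A$ is the reduction of $f$. Put $\bar\Xi=\Xi(\bar A,\bar B)$ and $\lambda=\lambda(\pi)\ge a^t$. Comparing blocks gives
\begin{equation}\label{comm}
\begin{pmatrix}g&x\\0&g'\end{pmatrix}\Xi(A,B)=\Xi(A',B')\begin{pmatrix}g&x\\0&g'\end{pmatrix}
\iff g'=g,\ \ x=0,\ \ gA=A'g,\ \ gB=B'g.
\end{equation}
In particular, a block upper triangular matrix commuting with $\bar\Xi$ is a scalar.

\subsubsection{Lifting the pair}
The Jordan type of $\bar\Xi$ is $\le\lambda$. By the Gale--Ryser theorem applied to a Jordan basis, $\bar\Xi$ is $GL_{2n}(\kappa)$-conjugate into the Lie algebra of $N_{\lambda^t}$. Elements of Jordan type $\lambda$ are Zariski dense in this Lie algebra over $F$. So $\bar\Xi$ lifts to an element of $\fM$ which is nilpotent of Jordan type $\lambda$.

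Consider the map $(g,B)\mapsto g\,\Xi(f,B)g^{-1}$ from $GL_{2n}\times\cM_n$ to the matrices of trace zero. With respect to the trace form, the orthogonal complement of the image of its differential at $(1,\bar B)$ consists of the block upper triangular matrices commuting with $\bar\Xi$. These are the scalars, so the differential is surjective. By Hensel's lemma, $\bar B$ has a lift $B\in\cM_n(\fo)$ such that $\Xi(f,B)$ is nilpotent of Jordan type $\lambda$.

For $1\le j\le k$ put $t_j=(1+p)^j$ and $\Xi_j=\Xi(t_jf,t_j^2B)$. This matrix reduces to $\bar\Xi$. It is conjugate to $t_j\Xi(f,B)$, so it has Jordan type $\lambda$. The $k$ pairs $(t_jf,t_j^2B)$ are mutually non-conjugate. Indeed, some $f^iB$ has a non-zero eigenvalue, the scaling multiplies $f^iB$ by $t_j^{i+2}$, and $1+p$ is not a root of unity.

\subsubsection{Intertwining}
Let $\varepsilon_j$ be the projector onto the $(K_m,\chi_{\Xi_j})$-eigenspace of $\pi$. By Lemma \ref{eigen} it is non-zero for large $m$. We claim that, for large $m$ and $g\in S$,
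\begin{equation}\label{inter}
\varepsilon_i\,\pi(g)\,\varepsilon_j\ne0\ \Longrightarrow\ i=j\ \text{ and }\ g\in Z(S\cap K_m).
\end{equation}
Multiply $g$ by a scalar so that $g\in\fM$ and $g\notin\varpi\fM$. The characters $\chi_{\Xi_i}$ and $\chi_{\Xi_j}(g^{-1}\cdot g)$ must agree on $K_m\cap gK_mg^{-1}=1+\varpi^m(\fM\cap g\fM g^{-1})$. The dual lattice of $\fM\cap g\fM g^{-1}$ is $\fM+g\fM g^{-1}$. Hence $\Xi_i-g\Xi_jg^{-1}\in\varpi^m(\fM+g\fM g^{-1})$, and
\[
\Xi_ig-g\Xi_j\in\varpi^m\fM.
\]
By \eqref{comm}, $g$ reduces to a non-zero scalar. If this happened with $i\ne j$ for infinitely many $m$, a limit point of these $g$ would, by \eqref{comm}, conjugate the $j$-th pair to the $i$-th. So $i=j$. Let $\mathfrak s$ be the lattice of matrices $\left(\begin{smallmatrix}h&x\\0&h\end{smallmatrix}\right)$ in $\fM$. The map $y\mapsto\Xi_jy-y\Xi_j$ from $\mathfrak s/\fo$ to $\fM$ is injective modulo $\fp$. Therefore $g\in\fo^\times+\varpi^m\mathfrak s$, which proves \eqref{inter}.

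\subsubsection{The embedding}
We may compute the twisted Jacquet module with the character $\psi_m$ of $N$ attached to $x\mapsto\psi_0(\varpi^{-2m}x)$. The character $\chi_{\Xi_j}$ agrees with $\psi_m$ on $N\cap K_m$ and with $\chi_{t_jf}$ on $K'_m$. Choose non-zero vectors $v_j\in\varepsilon_j\pi$. Their images in $\pi_{N,\psi_m}$ give a $G_n$-map
\[
\iota:\bigoplus_{j=1}^k\ind_{ZK'_m}^{G_n}(\omega_\pi\chi_{t_jf})\longrightarrow\pi_{N,\psi_m}.
\]
Each summand is isomorphic to $\cP_m$, since $t_jf$ is $GL_n(\fo)$-conjugate to $f$.

Suppose that a finite sum $v=\sum c_{j,h}\pi(h)v_j$ has image zero, where $h$ runs over representatives of $G_n/ZK'_m$. Then $\int_{N_0}\psi_m(y)^{-1}\pi(y)v\,dy=0$ for every sufficiently large compact open subgroup $N_0$ of $N$. Fix $i$ and a representative $h_0$, and apply $\varepsilon_i\pi(h_0)^{-1}$. By \eqref{inter}, only the terms with $j=i$, $h=h_0$ and $h_0^{-1}yh_0\in K_m$ survive. What remains is a positive multiple of $c_{i,h_0}v_i$. So all the coefficients vanish, and $\iota$ is injective.

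\subsubsection{The splitting}
Now assume that $a_1+a_2<n$. The matrix $\eta=\left(\begin{smallmatrix}0&I_n\\0&0\end{smallmatrix}\right)$ commutes with $S$. A subspace stable under $\bar\Xi$ and $\eta$ has the form $E_0\oplus E_0$ with $E_0$ stable under $\bar A$ and $\bar B$. So $\bar\Xi$ and $\eta$ generate $\cM_{2n}(\kappa)$, by Proposition \ref{brick}(4) and Burnside's theorem. By Nakayama's lemma, for any lift $\Xi'$ of $\bar\Xi$, the words in $\Xi'$ and $\eta$ of length at most $4n^2$ span $\fM$ over $\fo$.

Let $v\in\pi$ be fixed by $K_{m'}$, and let $g\in S$ satisfy $\varepsilon_j\pi(g)v\ne0$. Then $\chi_{\Xi_j}$ is trivial on $K_m\cap gK_{m'}g^{-1}$. As above, there is $\Xi'\in\Xi_j+\varpi^m\fM$ with $g^{-1}\Xi'g\in\varpi^{2m-m'}\fM$. Since $g^{-1}\eta g=\eta$, we get $g^{-1}\fM g\subset\varpi^{-C}\fM$ with $C$ independent of $g$. Thus $g\mapsto\varepsilon_j\pi(g)v$ has compact support on $S$ modulo $Z$.

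Choose linear forms $l_j$ on $\pi$ with $l_j\circ\varepsilon_j=l_j$ and $l_j(v_j)=1$. By what we have just shown, the formula
\[
v\longmapsto\Big(h\mapsto\int_N\psi_m(y)^{-1}\,l_j(\pi(yh)v)\,dy\Big)_{1\le j\le k}
\]
defines a $G_n$-map from $\pi_{N,\psi_m}$ to the source of $\iota$. By \eqref{inter}, its composite with $\iota$ is a non-zero multiple of the identity. Theorem \ref{proj} is proved.\qed

\subsection{Consequences}

\begin{corollary}\label{allsigma}
Under the hypotheses of Theorem \ref{proj}, the three conclusions of Theorem \ref{thmA} hold. In particular, Theorem \ref{thmA} is true.
\end{corollary}

\begin{proof}
Let $\sigma$ be irreducible with $\omega_\sigma=\omega_\pi$. In a suitable order, the product $I$ of the members of its supercuspidal support has a unique irreducible quotient, and this quotient is generic; this is the dual of \cite[Theorem 6.1]{Ze}. By Lemma \ref{eigen}, the quotient contains $\chi_f$ for large $m$. An eigenvector of $I$ with non-zero image in the quotient generates $I$. So $I$ is a quotient of $\cP_m$. Since $\sigma$ is a subquotient of $I$, we obtain (1).

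If $\sigma$ is generic, Lemma \ref{eigen} gives $\Hom_{G_n}(\cP_m,\sigma)\ne0$ for large $m$. The $k$ resulting independent maps $\cP_m^{\oplus k}\to\sigma$ extend to $\pi_{N,\psi}$. In case (2) this is because a supercuspidal representation is injective among representations with its central character. In case (3) it is because the submodule is a direct summand. As $k$ is arbitrary, we are done.
\end{proof}

\section{Structure of twisted Jacquet modules when $a_1+a_2>n$}\label{long}

\subsection{Restriction from $G_d$ to $G_{d-1}$}

\subsubsection{}
For an irreducible $\Pi$, let $\cC(\Pi)$ be the smallest class of smooth representations of the groups $G_d$ which contains $\Pi\times Y$ for every smooth $Y$ and is closed under subquotients and extensions. It is stable under $-\times Y$. By Lemma \ref{subq}(1), its irreducible members are the composition factors of the products $\Pi\times\sigma'$ with $\sigma'$ irreducible. So Theorem \ref{thmB}(1) amounts to $\pi_{N,\psi}\in\cC(Z(\Lambda^2\fm))$.

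\subsubsection{}
Let $Y^{(i)}$ denote the Bernstein--Zelevinsky derivatives and $\Gamma_i=\ind_U^{G_i}\theta_{(i)}$ the Gelfand--Graev representation. The restriction to $G_{d-1}$ of a smooth representation $Y$ of $G_d$ has a filtration with quotients
\begin{equation}\label{BZ}
\nu^{1/2}Y^{(i)}\times\Gamma_{i-1},\qquad1\le i\le d,
\end{equation}
the largest $i$ being at the bottom. Derivatives of a product obey the Leibniz rule \cite[\S\S3.5, 4.14]{BZ}. For $\Pi=Z(\sum\langle\rho_i,\ell_i\rangle)$ put $\Pi^\flat=Z(\sum\langle\rho_i,\ell_i-1\rangle)$, omitting empty segments. Then $\Pi^\flat$ is the twist by $\nu^{1/2}$ of the highest derivative of $\Pi$, and $\flat$ commutes with taking contragredients \cite[7.10, 8.1]{Ze}.

\begin{lemma}\label{restr}
Restriction from $G_d$ to $G_{d-1}$ carries $\cC(\Pi)$ into $\cC(\Pi^\flat)$.
\end{lemma}

\begin{proof}
Let $\rho$ be an irreducible representation of $G_d$ whose highest derivative has order $h$. Let $\rho_0\subset\rho$ and $\tilde\rho_0\subset\tilde\rho$ be the bottom terms of the filtrations \eqref{BZ}. They are submodules for the mirabolic subgroup. By Zelevinsky's homogeneity theorem \cite[6.8, 8.1]{Ze}, every non-zero mirabolic submodule of $\rho$ contains $\rho_0$. If the annihilator of $\tilde\rho_0$ in $\rho$ were non-zero, $\rho_0$ would therefore pair non-trivially with $\tilde\rho/\tilde\rho_0$. This is impossible by \cite[3.7]{BZ}, because the non-zero derivatives of $\tilde\rho/\tilde\rho_0$ have order less than $h$. Hence
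\begin{equation}\label{emb}
\rho|_{G_{d-1}}\hookrightarrow(\tilde\rho^{\,\flat}\times\Gamma_{h-1})^\sim=\rho^\flat\times\tilde\Gamma_{h-1}.
\end{equation}

Next let $j\ge0$ and let $\Pi'$ be a composition factor of $\nu^{1/2}\Pi^{(j)}$. We show that $\Pi'\in\cC(\Pi^\flat)$. Take $\rho=\Pi\times\chi$, where $\chi$ is a character of $G_1$ disjoint from $\Pi$. Then $\rho$ is irreducible, $\rho^\flat=\Pi^\flat$, and $\Pi^{(j)}$ is a subquotient of $\rho^{(j+1)}$. Choose a generic irreducible representation $\tau$ of $G_j$ disjoint from $\nu^{1/2}\Pi$. It is a quotient of $\Gamma_j$. By \eqref{BZ} and \eqref{emb}, the irreducible representation $\Pi'\times\tau$ is a subquotient of some $\Pi^\flat\times\sigma'$. Discarding the lines of $\tau$, as in \ref{lines}, we get $\Pi'\in\cC(\Pi^\flat)$.

Finally, by \eqref{BZ} and the Leibniz rule, the restriction of $\Pi\times Y$ has a finite filtration with quotients of the form $\nu^{1/2}\Pi^{(j)}\times Y'$. These lie in $\cC(\Pi^\flat)$. Restriction is exact, so the lemma follows.
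\end{proof}

\subsection{A long segment of degree one}

\begin{proposition}\label{degone}
Let $\pi=Z(\langle\chi,n-c\rangle+\fm')$, where $\chi$ is a character of $F^\times$ and $0\le c<n$. Let $\Pi$ be obtained from $\rho=Z(\fm')$ by applying $\flat$ exactly $c$ times and twisting by $\chi\circ\det$. Then $\pi_{N,\psi}\in\cC(\Pi)$.
\end{proposition}

\begin{proof}
The representation $\pi$ is a subquotient of $I=(\chi\circ\det)\times\rho$ \cite[8.4]{Ze}, so it suffices to treat $I$. In Theorem \ref{HV} we have $Y_k(\chi\circ\det)=0$ for $k>0$. Hence
\[
I_{N,\psi}\otimes(\chi^{-1}\circ\det)\cong\ind_{P_{n-c,c}}^{G_n}\big(Y'_c(\rho)\otimes\xi\big),
\]
where $\xi$ is a character of the factor $G_c$ of $P_{n-c,c}$.

The characters of $N_{n,c}$ of rank $c$ form an open $G_n$-orbit. The stabilizer of the one defining $Y'_c$ is the kernel $Q$ of $P_{n-c,c}\to G_c$. Therefore the restriction of $\rho$ from $G_{n+c}$ to $G_n$ contains
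\[
\ind_Q^{G_n}Y'_c(\rho)=\ind_{P_{n-c,c}}^{G_n}\big(Y'_c(\rho)\otimes C_c^\infty(G_c)\big).
\]
Since $\xi$ is a quotient of $C_c^\infty(G_c)$, the module $I_{N,\psi}\otimes(\chi^{-1}\circ\det)$ is a subquotient of $\rho|_{G_n}$. Now apply Lemma \ref{restr} $c$ times, starting from $\rho\in\cC(\rho)$.
\end{proof}

\subsection{A long segment of degree two}

\subsubsection{Exchange of roots}\label{exchange}
Let $\rho$ be a smooth representation of $G_{2k+u}$, and write $k=k_1+k_2$. Divide matrices into blocks labelled $1,2,1',2',3$, of sizes $k_1,k_2,k_1,k_2,u$. The group $V=N_{k_1,k_2+u}\subset P_{k,u}$ acts on $Y_k(\rho)$ through the blocks $x_{12}=x_{1'2'}$ and $x_{1'3}$. Let $\theta$ be a character of $V$. Let $C$ be the unipotent group with free blocks
\[
x_{12},\ x_{11'},\ x_{12'},\ x_{13},\qquad x_{1'2'},\ x_{1'3},\qquad x_{22'},\ x_{23},
\]
and let $\theta'$ be its character $\psi_0(\tr x_{11'}+\tr x_{22'})\,\theta(x_{1'2'},x_{1'3})$.

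The group $C$ is obtained from $VN_{k,k+u}$ by exchanging the block $x_{21'}$ for the block $x_{12}$. Both blocks normalize the intersection of the two groups and its character, and their commutator pairing $\psi_0(\tr x_{12}x_{21'})$ is perfect. By the Stone--von Neumann theorem (see \cite[Lemma 2.2]{GRS}), integration over $x_{21'}$ gives an isomorphism
\begin{equation}\label{root}
Y_k(\rho)_{V,\theta}\cong\rho_{C,\theta'}.
\end{equation}
When $\theta=1$, a change of variables in this integral shows that $(g_1,g_2)\in G_{k_1}\times G_{k_2}$ acts on the left side as $\nu(g_1)^{-k_2}\nu(g_2)^{k_1}$ times its action on the right side.

\begin{proposition}\label{degtwo}
Let $\pi=Z(\langle\rho,\ell\rangle+\fm')$, where $\rho$ has degree two and $b=2\ell-n>0$. Then $\pi_{N,\psi}\in\cC(Z\langle\omega_\rho,b\rangle)$.
\end{proposition}

\begin{proof}
Put $\tau=Z\langle\rho,\ell\rangle$, so that $\lambda(\tau)=(2^\ell)$. Let $1\le k\le\ell$ and $u=2\ell-2k$. We first compute the action of $G_k\ltimes N_{k,u}$ on $Y_k(\tau)$. Use \ref{exchange} with $k_1=1$.

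Let $\tau_1$ be the coinvariants of $\tau$ under the whole of row $1$, with the character $\psi_0(x_{11'})$. Row $1'$, with entries in the columns $2,2',3$, acts trivially on $\tau_1$. Otherwise one of its non-trivial characters would occur, and continuing row by row we would get $\tau_{U,\theta_\mu}\ne0$ with $\mu_1\ge3$, contrary to Theorem \ref{known}(1). By \eqref{root}, $Y_k(\tau)_{V,\theta}=0$ for $\theta\ne1$. So $V$ acts trivially on $Y_k(\tau)$, and so does its normal closure $SL_k(F)\ltimes N_{k,u}$.

Moreover, $\tau_1$ is a quotient of the unnormalized Jacquet module of $\tau$ of type $(2,2\ell-2)$, whose first factor is $\rho\nu^{(\ell-1)/2}$ \cite[3.4]{Ze}. By \eqref{root}, the element $\diag(t,1,\dots,1)$ of $G_k$ acts on $Y_k(\tau)$ by $\omega_\rho(t)|t|^{\ell-1}|t|^{-(k-1)}$. Hence $G_k$ acts by $(\omega_\rho\circ\det)\nu^{\ell-k}$. This proves the proposition if $\ell=n$.

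If $\ell<n$, then $\pi$ is a subquotient of $\tau\times Z(\fm')$, and we apply Theorem \ref{HV}. There $k\ge b$ and $v=n-2\ell+k$. On $T_k$, the group $N_{k,n-k}$ acts trivially and $G_k$ acts by $(\omega_\rho\circ\det)\nu^{n-\ell}$. Passing to normalized induction subtracts $(n-k)/2$ from the exponent. So the $k$-th quotient has the form $Z\langle\omega_\rho\nu^{(k-b)/2},k\rangle\times Y$. The segment here has $\langle\omega_\rho,b\rangle$ as an initial part, so this quotient lies in $\cC(Z\langle\omega_\rho,b\rangle)$.
\end{proof}

Propositions \ref{degone} and \ref{degtwo} prove Theorem \ref{thmB}(1).

\subsection{The converse}

\subsubsection{}
We assume \eqref{range} and put $\Pi=Z(\Lambda^2\fm)$ and $\lambda=\lambda(\pi)$.

\begin{lemma}\label{core}
We have $c+s\le a_1$. The parts $\lambda'=(\lambda_{c+1},\dots,\lambda_{c+s})$ of $\lambda$ form a partition of $2s$, and the remaining parts form $(a^\circ)^t$. Moreover $a_1^\circ+a_2^\circ=n-s$ and $a_2^\circ=c$.
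\end{lemma}

\begin{proof}
If $a_3\le c$, then $c+s=a_2\le a_1$. If $a_3>c\ge a_4$, then $s=a_2+a_3-2c\le n-2c=a_1-c$. If $a_4>c$, then $n+c-s=\sum_{j\ge2}\min(a_j,c)\ge3c$, and again $s\le n-2c$. Also $c<a_2\le c+s$. So the columns $c+1,\dots,c+s$ of the Young diagram of $a$ contain $s$ boxes of the first row, and all the $s$ boxes of the other rows which lie beyond column $c$. The assertions follow.
\end{proof}

\subsubsection{}
We now prove Theorem \ref{thmB}(2). If $c=0$, then $s=n$. In that case $\pi_{N,\psi}$ is non-zero by Theorem \ref{known}(3), and its only possible composition factor is $\Pi$. So let $c>0$. The core is good by hypothesis. Since $c=1$ gives the first family in \eqref{list}, we have $c\ge2$ and $n-s\ge2c\ge4$.

\subsubsection{Factors in general position}
Apply Theorem \ref{known}(1) to the composition $(\lambda',(a^\circ)^t)$. It shows that the Jacquet module of $\pi$ of type $(2s,2n-2s)$ has a composition factor $\pi_1\otimes\pi_2$ with $\lambda(\pi_1)\ge\lambda'$ and $a(\pi_2)\le a^\circ$. As $\lambda'$ has $s$ parts, $\pi_1$ has a non-zero twisted Jacquet module by Theorem \ref{known}(3). Corollary \ref{allsigma} applies to $\pi_2$.

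Use \eqref{root} with $k=n$, $k_1=s$, $u=0$ and $\theta=1$, and then take coinvariants under the block $x_{1'2}$. We find that the Jacquet module of $\pi_{N,\psi}$ of type $(s,n-s)$ has as a subquotient a twist of the outer tensor product of the twisted Jacquet modules of $\pi_1$ and $\pi_2$. Hence there is an irreducible representation $\Pi'$ of $G_s$ such that $\Pi'\otimes\tau$ is a composition factor of this normalized Jacquet module for every irreducible representation $\tau$ of $G_{n-s}$ with $\omega_{\Pi'}\omega_\tau=\omega_\pi$.

If $\tau$ is also disjoint from $\Pi'$, then Lemma \ref{subq}(1) and \ref{lines} show that $\Pi'\times\tau$ is a composition factor of $\pi_{N,\psi}$. Since $n-s\ge2$, we can choose such a $\tau$ disjoint from $\Pi$ as well. By Theorem \ref{thmB}(1), $\Pi'\times\tau$ is a subquotient of some $\Pi\times\sigma'$. As $\Pi$ and $\Pi'$ are both representations of $G_s$, this forces $\Pi'=\Pi$. We have shown that
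\begin{equation}\label{general}
\Pi\times\tau\text{ is a composition factor of }\pi_{N,\psi}\text{ if }\tau\text{ is irreducible, disjoint from }\Pi,\text{ and }\omega_\Pi\omega_\tau=\omega_\pi.
\end{equation}

\subsubsection{Specialization}
Let $\sigma$ be a composition factor of $\Pi\times\sigma'$ with $\omega_\sigma=\omega_\pi$. Let $\tau_1,\dots,\tau_l$ be the supercuspidal support of $\sigma'$, of degrees $d_1,\dots,d_l$.

Suppose that $l\ge2$, and let $D\subset\C^l$ be the hyperplane $\sum d_iz_i=0$. None of the functions $z_i$, or $z_i-z_j$ with $i\ne j$, is constant on $D$. So for almost all $z\in D$ the representations $\Pi,\tau_1\nu^{z_1},\dots,\tau_l\nu^{z_l}$ are mutually disjoint. By \eqref{general} and Lemma \ref{subq}(2), $\sigma$ is a composition factor of $\pi_{N,\psi}$.

Suppose that $l=1$, so that $\sigma'$ is supercuspidal of degree $d=n-s\ge4$. If $\Lambda^2\fm$ had a segment of degree $d$, it would come from a segment of $\fm$ of degree $d$ and length greater than $c$. This would give $d$ parts equal to $c$ among $a_2^\circ,a_3^\circ,\dots$, whose sum is $d+c$. But $dc>d+c$. So $\sigma'$ is disjoint from $\Pi$, and \eqref{general} applies directly. Theorem \ref{thmB} is proved.\qed

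\section{Some special cases and remaining questions}\label{special}

\subsection{Examples}

\subsubsection{}
Let $\rho$ be supercuspidal of degree $d$ with $d\ell=2n$. The Speh representation $Z\langle\rho,\ell\rangle$ has type $(\ell^d)$. If $d\ge5$, then by Theorem \ref{thmA} its twisted Jacquet module has every generic representation of $G_n$ with the right central character as a quotient, with infinite multiplicity.

\subsubsection{}
Let $n\ge3$ and let $\pi$ be generic with trivial central character. By Theorem \ref{thmA}, the trivial representation is always a composition factor of $\pi_{N,\psi}$. So the existence of a Shalika functional cannot be read off from the set of composition factors.

\subsubsection{}
Let $n=5$ and $\fm=\langle\chi_1,3\rangle+\langle\chi_2,3\rangle+\fm'$, where $\chi_1,\chi_2$ are characters of $F^\times$ and $Z(\fm')$ is a generic representation of $G_4$. The core is $(2,2,1^4)$ and $\Lambda^2\fm=\langle\chi_1\chi_2,1\rangle$. By Theorem \ref{thmB}, the composition factors of $\pi_{N,\psi}$ are exactly the irreducible representations of $G_5$ with central character $\omega_\pi$ whose supercuspidal support contains $\chi_1\chi_2$. This holds however the segments are linked.

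\subsection{Cases not treated}

\subsubsection{}
We make no claim of occurrence for exceptional types or cores. Some exceptions are necessary. Let $n=2$ and $\pi=\rho_1\times\rho_2$ with $\rho_1,\rho_2$ unitary supercuspidal representations of $G_2$, so that $\pi$ has the exceptional type $(1^4)$. By Theorem \ref{HV}, the supercuspidal part of $\pi_{N,\psi}$ is that of $\rho_1\otimes\rho_2$. The multiplicities are then at most one, and they are governed by root numbers \cite{Pr90}.

\subsubsection{}
When $a_1\le n<a_2+a_3$, three pairs of parts have sum greater than $n$. We expect Theorem \ref{thmB} to remain true with all three pairs contributing to $\Lambda^2\fm$, and with core $(t,t,t,a_4,a_5,\dots)$, where $t=a_4+a_5+\cdots$. We have not proved this. In this range Propositions \ref{degone} and \ref{degtwo} give only necessary conditions on the composition factors.

\end{document}
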